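\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,enumerate,theorem}
\usepackage[height=22.5cm,width=15cm]{geometry}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cf}{\mathcal{C}_n^f}
\newcommand{\Cl}{\mathcal{C}_n^{loc}}
\newcommand{\parag}[1]{\paragraph{\sc #1.}}
\newcommand{\fin}{\hfill$\blacksquare$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{The $f$-flattening theorem by slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parag{AMS Classification} 32C15, 32C25, 32H02, 32H04.

\parag{Key words} Finite Type Cycle -- Strongly Quasi-Proper Map --
Geometric $f$-Flattening -- Symmetric Power.

\parag{Abstract}
We give a short proof that a quasi-proper map is strongly quasi-proper if and
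only if its fiber map is meromorphic, if and only if it has a geometric
$f$-flattening. We obtain the universal flattening, with no normality
assumption. Its local coordinates are the projection to the base and finitely
many zero-dimensional slices of the fibers. The proof uses no blow-up, no
induction on the dimension of the fibers and no Banach analytic set.

\section*{Introduction}

To flatten a holomorphic map geometrically is to modify its target so that the
generic fibers extend to an analytic family of cycles.

\parag{The proper case} Here the existence of a flattening follows from
Hironaka's theorem \cite{H75}. Barlet \cite{B78} obtained a canonical one from
the complex space of compact cycles \cite{B75}.

\parag{The quasi-proper case} Non compact cycles do not form a complex space in
general. After work of Grauert \cite{G86} and Siebert \cite{S93,S94}, Mathieu
\cite{M00} proved a flattening theorem for the maps now called strongly
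quasi-proper. Barlet \cite{B08,B13,B15} recast it in terms of finite type cycles
and shortened the proof. We prove it in the form given by Barlet and Magn\'usson
\cite[Ch.~V, \S7]{BM23}. The definitions are recalled below.

\begin{thm}\label{main}
Let $M\neq\emptyset$ be a reduced complex space of pure dimension, $N$ an
irreducible complex space and $\pi\colon M\to N$ a quasi-proper dominant
holomorphic map. The following are equivalent.
\begin{enumerate}[(i)]
\item $\pi$ is strongly quasi-proper.
\item The maximal reduced $f$-fiber map $\varphi\colon N\setminus\Sigma\to\Cf(M)$
of $\pi$ is meromorphic along $\Sigma$.
\item $\pi$ has an $f$-flattening.
\end{enumerate}
In that case the closure $\Gamma$ of the graph of $\varphi$ in $N\times\Cf(M)$
is a reduced complex space, its projection $\tau\colon\Gamma\to N$ is an
$f$-flattening with center in $\Sigma$, and every $f$-flattening factors
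through $\tau$ by a unique holomorphic map.
\end{thm}

\parag{Earlier proofs} The difficulty is to put a complex structure on $\Gamma$.
In \cite{M00,B15,BM23} one first builds local flattenings by successive local
blow-ups, showing that strong quasi-properness survives each of them. One then
maps these local flattenings to $\Cf(M)$ and applies a direct image theorem. In
\cite{BM23} that theorem rests on a Banach version of Kuhlmann's theorem, on the
classifying spaces of isotropic families and on an analytic extension theorem.

\parag{The present proof} We write down charts of $\Gamma$ directly. Slicing an
$n$-cycle by $n$ equations gives a point of a symmetric power. Since $\Gamma$ is
locally compact, $\tau$ and finitely many slices define a proper map near a
given point. Its image is analytic, because it is a union of irreducible
components of an incidence set: the points of a slice must satisfy the $n$
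equations and lie in one fiber of $\pi$. The remaining slices are weakly
holomorphic on this image, so by the Noether property finitely many of them
generate the others. Adding these gives a chart.

Several ingredients are borrowed. The space $\Gamma$ is the one considered in
the works above. The Noetherian selection of coordinates is in the spirit of
Cartan's quotient theorem \cite{C60}. Finite subsets of fibers were used to study
limits of generic fibers by Kwieci\'nski and Tworzewski \cite{KT}. The identity
principle modulo holomorphic functions, and its propagation along the smooth
part of a cycle, are adapted from the analytic extension theorem of \cite{B15}
and \cite[Ch.~IV, \S3]{BM23}; a rescaling of the slicing equations replaces the
isotropy used there. No result of these works is assumed.

Section \ref{s1} introduces slices and Section \ref{s2} constructs the charts.
This already suffices for a flattening. Section \ref{s3} is needed only to avoid
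normalizing, as (ii) and the universal property require. Section \ref{s4}
concludes.

\parag{Terminology and Notations}
Complex spaces are reduced and countable at infinity. We put $d:=\dim N$ and
$n:=\dim M-d$.
\begin{itemize}
\item An $n$-\emph{scale} $E=(U,B,j)$ consists of bounded open polydiscs
$U\subset\C^n$, $B\subset\C^{m-n}$ and a closed embedding $j=(j',j'')$ of an
open set of $M$ into a neighborhood of $\bar U\times\bar B$. Its \emph{center} is
$D_E:=j^{-1}(U\times B)$. It is \emph{adapted} to an $n$-cycle $X$ if $j(|X|)$
misses $\bar U\times\partial B$. Then $X\cap D_E$ is a branched covering of $U$
of some degree $k$, described by a holomorphic map $f_X\colon U\to\Sym^k(B)$.
\item The space $\Cl(M)$ of $n$-cycles has the topology generated by the sets
$\Omega_k(E)$ of cycles of degree $k$ in an adapted scale $E$. On the subset
$\Cf(M)$ of cycles with finitely many components one adds the open sets
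$\Omega(O)$, for $O\Subset M$ open, of cycles all of whose components meet $O$.
The empty cycle is isolated in $\Cf(M)$.
\item A family $(X_s)_{s\in S}$ over a complex space is \emph{analytic} if it is
continuous in $\Cl(M)$ and $(s,t)\mapsto f_{X_s}(t)$ is holomorphic in every
adapted scale. It is \emph{$f$-analytic}, or a \emph{holomorphic map}
$S\to\Cf(M)$, if it is also continuous in $\Cf(M)$.
\item The map $\pi$ is \emph{dominant} if the image of each component of $M$ has
interior points. It is \emph{quasi-proper} if, locally on $N$, one compact set
meets every component of every fiber.
\item A \emph{reduced $f$-fiber map} on a dense Zariski open set
$N'=N\setminus\Sigma$ is a holomorphic map $\varphi\colon N'\to\Cf(M)$ with
$|\varphi(y)|=\pi^{-1}(y)$ for all $y\in N'$ and $\varphi(y)$ reduced for generic
$y$. Two such maps agree on a dense set, hence wherever both are defined. So they
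have a \emph{maximal} common extension, and the same graph closure $\Gamma$.
\item The map $\pi$ is \emph{strongly quasi-proper} if such a $\varphi$ exists
and $\tau\colon\Gamma\to N$ is proper. The map $\varphi$ is \emph{meromorphic
along $\Sigma$} if it extends holomorphically to a (proper) modification of $N$
with center in $\Sigma$.\footnote{A map $\varphi$ always exists
\cite[Ch.~V, \S5]{BM23}. We do not need this: existence is part of (i) and (ii),
and we shall deduce it from (iii).}
\item For a modification $\sigma\colon S\to N$, the \emph{strict transform}
$\tilde M$ is the union of the components of $S\times_NM$ which dominate $S$. One
calls $\sigma$ an \emph{$f$-flattening} if $\tilde M\to S$ is surjective,
quasi-proper, and has a reduced $f$-fiber map on all of $S$.
\end{itemize}

Besides the elementary theory of analytic sets we use four classical facts. See
\cite{BM19} for (A) and (B), \cite[Ch.~V]{GuR} for (C), and \cite{GR} for (D).
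\begin{enumerate}[(A)]
\item For a complex space $D$, the set
$\Sym(D):=\coprod_{k\ge0}D^k/\mathfrak S_k$ is a complex space. Addition is
holomorphic, and is a local isomorphism at pairs with disjoint supports. For
$h\in\mathcal O(D)$ the \emph{trace} $\tr_h(x_1+\dots+x_k):=\sum h(x_i)$ is
holomorphic. If $D$ embeds in a numerical space, finitely many traces embed
$\Sym^k(D)$ in a numerical space. The fibers of a branched covering of a
manifold, counted with multiplicities, depend holomorphically on the base point.
\item The space $\Cl(M)$ is Hausdorff. To miss a given compact set, and to meet a
given open set, are open conditions on a cycle. Every point of $M$ lies in the
center of arbitrarily small scales adapted to a given cycle.
\item On a complex space $S$, locally uniform limits of holomorphic functions are
holomorphic. Hence, if $A$ is a manifold, a locally bounded separately
holomorphic function on $S\times A$ is holomorphic: it is continuous by Cauchy's
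estimates on $A$, and Cauchy's integral is a limit of Riemann sums.
\item The sheaf $\tilde{\mathcal O}_Z$ of weakly holomorphic functions on a
complex space $Z$ is coherent (Oka). An increasing directed family of coherent
subsheaves of a coherent sheaf is locally stationary (Noether property).
\end{enumerate}

\section{Slices of cycles}\label{s1}

\begin{defn}
A {\bf cut} is a pair $c=(D,p)$, where $D\Subset M$ is open and $p$ is a
holomorphic map from a neighborhood of $\bar D$ to $\C^n$. It is {\bf adapted}
to an $n$-cycle $X$ if $|X|\cap\bar D\cap p^{-1}(0)$ is a finite subset of $D$.
The {\bf slice} $X\cdot c\in\Sym(D)$ is the sum of these points, each counted
with the local degree of $p$ on the cycle $X$.
\end{defn}

If a scale $E$ is adapted to $X$ and $t\in U$, the cut $E_t:=(D_E,j'-t)$ is
adapted to $X$, and $j$ identifies $X\cdot E_t$ with $\{t\}\times f_X(t)$.
Conversely, every slice is a sum of fibers in scales. This gives the next two
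lemmas.

\begin{lemma}\label{slice}
Let $(D,p_a)$ be cuts depending holomorphically on a point $a$ of a manifold, with
$(D,p_{a_0})$ adapted to $X_0$. For $(X,a)$ near $(X_0,a_0)$ the slice
$X\cdot(D,p_a)$ is defined, continuous in $(X,a)$ and holomorphic in $a$. For an
analytic family $(X_s)$ it is holomorphic in $(s,a)$.
\end{lemma}

\parag{Proof} Around the points of $X_0\cdot(D,p_{a_0})$ choose small
neighborhoods $D_i=\iota_i^{-1}(B_i)$, where the $\iota_i$ are local embeddings,
the $B_i$ are polydiscs, and the compact sets $\iota_i^{-1}(\bar B_i)\subset D$
are disjoint. By (B) there is $\varepsilon>0$ such that, for $X$ near $X_0$ and
$a$ in a ball $A$ around $a_0$, the maximum norm of $p_a$ exceeds $\varepsilon$ on
$|X|\cap\bar D\setminus\bigcup D_i$. Let $U$ be the polydisc of radius
$\varepsilon$ around $0$. The scales $(U,B_i,(p_a,\iota_i))$ are adapted to $X$,
and
\begin{equation}\label{sum}
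X\cdot(D,p_a)=\sum_i X\cdot(D_i,p_a),
\end{equation}
where the $i$-th term is the fiber over $0$ in the $i$-th scale.

For fixed $X$, the map $(x,a)\mapsto(p_a(x),a)$ on $(X\cap D_i)\times A$ is a
branched covering above $U\times A$, and this term is its fiber over $(0,a)$. So
the term is holomorphic in $a$ and its degree does not depend on $a$. For $a=a_0$
the degree is constant near $X_0$, by definition of the topology. As the $D_i$ are
arbitrarily small, the slice is continuous at $(X_0,a_0)$, and likewise at nearby
points. For an analytic family each term is holomorphic in $s$ by definition, and
(C) concludes. \fin

\begin{lemma}\label{crit}
Let $(X_s)_{s\in S}$ be a family of cycles whose graph
$\{(s,x)\ /\ x\in|X_s|\}$ is closed. Assume that $s\mapsto X_s\cdot c$ is defined
and holomorphic near $s_0$ whenever a cut $c$ is adapted to $X_{s_0}$. Then the
family is analytic.
\end{lemma}

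\parag{Proof} As the graph is closed, a scale $E$ is adapted to $X_s$ for $s$ in
an open set. There $f_{X_s}(t)$, which is the slice by $E_t$, is holomorphic in
$s$. In particular its degree is locally constant, so the family is continuous.
It is also holomorphic in $t$ and bounded, so (C) applies. \fin

\parag{Standard neighborhoods} Given $X_0\in\Cf(M)$, choose adapted scales
$E^1,\dots,E^r$, in which $X_0$ has degrees $k_1,\dots,k_r$, such that the union
$O$ of their centers meets every component of $X_0$. Put
\begin{align*}
\mathcal U&:=\Omega(O)\cap\Omega_{k_1}(E^1)\cap\dots\cap\Omega_{k_r}(E^r),\\
\mathcal F&:=\{\text{cuts }(D_{E^i},p),\ 1\le i\le r,\text{ adapted to every }
X\in\mathcal U\}.
\end{align*}
We call $(\mathcal U,\mathcal F)$ a {\bf standard neighborhood} of $X_0$. The set
$\mathcal F$ contains all the $E^i_t$, and $X\in\mathcal U$ is determined by
$X\cap O$. Therefore
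\begin{equation}\label{sep}
\text{the slices by the cuts of $\mathcal F$ separate the points of $\mathcal U$.}
\end{equation}

\parag{Remark} A cycle $X\in\mathcal U$ is non reduced exactly when, for some $i$,
all the slices $X\cdot E^i_t$ have a multiple point. So, as observed in
\cite[Ch.~IV, \S2]{BM23}, the non reduced members of an $f$-analytic family form
an analytic subset of the base. Generic reducedness can thus be checked on any
dense Zariski open set.

\section{Charts for the closure of the graph}\label{s2}

In this section $\varphi$ is a reduced $f$-fiber map on $N'=N\setminus\Sigma$ and
$\tau$ is proper, so that $\Gamma$ is locally compact. We write the points of
$\Gamma$ as $\gamma=(\tau(\gamma),X_\gamma)$. The graph of $\varphi$ is closed in
$N'\times\Cf(M)$, so it equals $\tau^{-1}(N')$. It is open and dense in $\Gamma$.

Fix $\gamma_0\in\Gamma$ and a standard neighborhood $(\mathcal U,\mathcal F)$ of
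$X_{\gamma_0}$. Put $\Gamma_0:=\Gamma\cap(N\times\mathcal U)$. For a finite set
$F\subset\mathcal F$ of cuts $c=(D_c,p_c)$, Lemma \ref{slice} gives a continuous
map
$$
\Phi_F\colon\Gamma_0\longrightarrow Y_F:=N\times\prod_{c\in F}\Sym(D_c),
\qquad \gamma\mapsto\big(\tau(\gamma),(X_\gamma\cdot c)_{c\in F}\big).
$$

\begin{prop}\label{chart}
For some finite $F\subset\mathcal F$, the map $\Phi_F$ is a homeomorphism of an
open neighborhood $W$ of $\gamma_0$ onto a locally closed analytic subset of
$Y_F$. For the resulting complex structure on $W$, the slice
$\gamma\mapsto X_\gamma\cdot c$ is holomorphic for every $c\in\mathcal F$.
\end{prop}

The proof depends on the following lemma, which is the only place in this section
where we use that the cycles are fibers of a holomorphic map.

\begin{lemma}\label{image}
Let $W\subset\Gamma_0$ and $V\subset Y_F$ be open sets such that $\Phi_F$ induces
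a proper map $W\to V$. Then $Z:=\Phi_F(W)$ is analytic in $V$. Its part $Z'$ above
$N'$ is dense in $Z$, and projects isomorphically onto the open set
$\tau(W)\cap N'$.
\end{lemma}

\parag{Proof} Let $V'$ be the part of $V$ above $N'$. By properness $Z$ is closed
in $V$. Since $\tau^{-1}(N')$ is dense in $\Gamma$, the set $Z$ is the closure of
$Z'=Z\cap V'$. Now $Z'$ is the graph of the holomorphic map
$y\mapsto(\varphi(y)\cdot c)_{c\in F}$ on $\tau(W)\cap N'$, and it is closed in
$V'$. So it is analytic in $V'$, of pure dimension $d$.

Consider the incidence set
$$
I:=\big\{(y,(\xi_c))\in V\ /\ |\xi_c|\subset\pi^{-1}(y)\cap p_c^{-1}(0)
\ \text{ for all }c\in F\big\}.
$$
It contains $Z'$. It is analytic in the whole of $V$, because its inverse image in
each $N\times\prod D_c^{k_c}$ is defined by holomorphic equations. For
$y\in\tau(W)\cap N'$ each $c\in F$ is adapted to $\varphi(y)$, whose support is
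$\pi^{-1}(y)$. So the sets $\pi^{-1}(y)\cap p_c^{-1}(0)\cap D_c$ are finite, and
the fiber of $I$ over $y$ is discrete. It follows that $\dim_zI\le d$ at every
$z\in Z'$.

Hence $Z'$ is a union of irreducible components of $I\cap V'$. As $V\setminus V'$
is analytic, the closure $Z$ is a union of irreducible components of $I$. \fin

\parag{Proof of Proposition \ref{chart}}
{\sc First step: a proper map.} Let $W_0\Subset\Gamma_0$ be an open neighborhood
of $\gamma_0$. By \eqref{sep}, each point of the compact set $\partial W_0$ is
distinguished from $\gamma_0$ by $\tau$ or by a slice, and then so are its
neighbors. Thus $\Phi_G(\gamma_0)\notin\Phi_G(\partial W_0)$ for some finite
$G\subset\mathcal F$. Put
$$
V:=Y_G\setminus\Phi_G(\partial W_0),\qquad
W:=W_0\cap\Phi_G^{-1}(V)=\bar W_0\cap\Phi_G^{-1}(V).
$$
Then $\Phi_G\colon W\to V$ is proper, and $Z:=\Phi_G(W)$ is analytic by Lemma
\ref{image}.

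\medskip
{\sc Second step: finitely many generators.} Let $\mathcal T$ be the set of all
functions $\gamma\mapsto\tr_h(X_\gamma\cdot c)$ with $c\in\mathcal F$ and
$h\in\mathcal O(D_c)$. Each $u\in\mathcal T$ is continuous on $W$. Above $N'$ it
defines a holomorphic function on $Z'$, which is locally bounded on $Z$ because
$\Phi_G$ is proper. So $u$ gives a global section of $\tilde{\mathcal O}_Z$.

Shrink $V$ around $\Phi_G(\gamma_0)$, and replace $W$ and $Z$ by their parts above
it. By (D) we may then assume that finitely many $u_1,\dots,u_l\in\mathcal T$
generate the same $\mathcal O_Z$-submodule as all of $\mathcal T$.

\medskip
{\sc Third step: the chart.} Let $F$ consist of $G$ and the cuts defining
$u_1,\dots,u_l$. The map $\Phi_F$ from $W$ to
$V\times\prod_{c\in F\setminus G}\Sym(D_c)$ is proper, so its image $Z_1$ is
analytic by Lemma \ref{image}. By construction $\Phi_G$ and the $u_i$ are
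pull-backs of holomorphic maps on $Z_1$.

Let $u\in\mathcal T$ and $z\in Z$. There are holomorphic functions $a_i$ on a
neighborhood $Z_z$ of $z$ in $Z$ such that
$$
u=\sum_{i=1}^l(a_i\circ\Phi_G)\,u_i\qquad\text{on }W\cap\Phi_G^{-1}(Z_z).
$$
Indeed this holds above $N'$ by the second step, and everywhere by continuity. So
$u$ is the pull-back by $\Phi_F$ of a holomorphic function on $Z_1$. By (A) and
\eqref{sep}, $\tau$ and $\mathcal T$ separate the points of $W$. Therefore
$\Phi_F$ is injective and, being proper, is a homeomorphism onto $Z_1$. All
functions of $\mathcal T$ are holomorphic in this chart, hence by (A) so are the
slices by the cuts of $\mathcal F$. \fin

\parag{Remark} Call a function on an open set of $\Gamma$ holomorphic if it is
continuous, and holomorphic above the smooth part of $N'$. On each $W$ this is
the weak normalization of the chart, so $\Gamma$ becomes a complex space. Every
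slice is holomorphic on it, so $(X_\gamma)$ is $f$-analytic by Lemma \ref{crit}.
This is enough for (i)$\Rightarrow$(iii). But it may modify $N$ at non normal
points of $N'$, and the next section removes this defect.

\section{Analytic continuation of slices}\label{s3}

\begin{prop}\label{ext}
Let $(\mathcal U,\mathcal F)$ be a standard neighborhood, $S$ a complex space and
$s\mapsto X_s$ a continuous map $S\to\mathcal U$. If $s\mapsto X_s\cdot c$ is
holomorphic for every $c\in\mathcal F$, then the family $(X_s)$ is $f$-analytic.
\end{prop}

Fix $s_0\in S$ and put $X:=X_{s_0}$. Call a cut $c$ adapted to $X$ {\bf good} if
$s\mapsto X_s\cdot c$ is holomorphic near $s_0$. By Lemma \ref{crit}, we have to
show that every cut adapted to $X$ is good.

\begin{lemma}\label{identity}
Let $(D,p_a)$ be cuts adapted to $X$, depending holomorphically on a point $a$ of
a connected manifold $A$. If they are good for $a$ in a non empty open set, they
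are all good.
\end{lemma}

\parag{Proof} We show that the interior of the set of good parameters is closed.
Let $a_0$ be in its closure. By Lemma \ref{slice}, in a chart of $\Sym(D)$ the
slice is a bounded continuous map $f\colon S_0\times A_0\to\C^q$, holomorphic in
$a$, where $S_0$ is a neighborhood of $s_0$ and $A_0$ is a ball around $a_0$.

Let $(S_l)_{l\ge1}$ be a basis of open neighborhoods of $s_0$ in $S_0$. By
Cauchy's formula, $a\mapsto f(\cdot,a)$ is holomorphic with values in the Banach
space of bounded continuous maps $S_l\to\C^q$. The holomorphic maps form a closed
subspace, by (C). Passing to the quotient, we see that the closed set
$$A_l:=\{a\in A_0\ /\ f(\cdot,a)\text{ is holomorphic on }S_l\}$$
is the zero set of a holomorphic map. So it is nowhere dense or equal to $A_0$.
The union of the $A_l$ has interior points, so $A_l=A_0$ for some $l$ by Baire's
theorem. \fin

We use the lemma in a local form. Let $x$ be an isolated zero on $|X|$ of a germ
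$p\colon(M,x)\to(\C^n,0)$. Say that $(x,p)$ is good if $(D,p)$ is good for small
neighborhoods $D$ of $x$. By \eqref{sum} and (A),
\begin{equation}\label{local}
\text{a cut $(D,p)$ is good if and only if $(x,p)$ is good for all $x$ in the
slice of $X$.}
\end{equation}
Say that $p$ is {\bf transversal} at $x$ if $x$ is a smooth point of $|X|$,
$p(x)=0$, and $p$ is a local coordinate system on $|X|$ at $x$.

\emph{Lemma \ref{identity} also holds for holomorphic families $(x_a,p_a)$ with
$p_a$ transversal at $x_a$.} Indeed, locally in $a$, the implicit function theorem
gives a fixed $D$ such that $x_a$ is the only zero of $p_a$ on $|X|\cap\bar D$.

\parag{Proof of Proposition \ref{ext}} Call a smooth point $x$ of $|X|$ good if
$(x,p)$ is good for every $p$ transversal at $x$.

\medskip
{\sc First step: every component of $X$ contains a non empty open set of good
points.} The component meets the center of one of the scales $E=(U,B,j)$ defining
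$\mathcal U$. So it has a non empty open set of points $x\in D_E$ at which
$p^0:=j'-j'(x)$ is transversal. Fix such an $x$. Identify the domain of $j$ with
its image in $\C^m$, and take $x$ as origin, so that $p^0$ is linear. Let $p$ be
transversal at $x$, extend it to a germ on $\C^m$, and put
$$
p_{\varepsilon,\delta}(w):=(1-\delta)\,p^0(w)+\delta\,\frac{p(\varepsilon w)}{\varepsilon},
\qquad(\varepsilon,\delta)\in\C^2,
$$
where the quotient means $dp(0)w$ for $\varepsilon=0$. This is a holomorphic
family of germs vanishing at $x$, with $p_{1,1}=p$. The differential at $x$ is
$(1-\delta)p^0+\delta\,dp(0)$. Its determinant on the tangent space of $|X|$ is a
polynomial in $\delta$, non zero at $0$ and at $1$. So $p_{\varepsilon,\delta}$ is
transversal on a connected open set of parameters containing $(0,0)$ and $(1,1)$.

For $(\varepsilon,\delta)$ near $(0,0)$, the map $p_{\varepsilon,\delta}$ is
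defined near $\bar U\times\bar B$ and uniformly close to $p^0$. So it has no zero
on $\partial U\times\bar B$. A cycle of $\mathcal U$ misses
$\bar U\times\partial B$. Hence the zeros of $p_{\varepsilon,\delta}$ on it in
$\bar U\times\bar B$ form a compact analytic subset of $U\times B$, which is
finite. Thus $(D_E,p_{\varepsilon,\delta})$ belongs to $\mathcal F$, and is good
by hypothesis. By \eqref{local}, $(x,p_{\varepsilon,\delta})$ is good for these
parameters. By Lemma \ref{identity}, $(x,p)$ is good.

\medskip
{\sc Second step: every smooth point of $|X|$ is good.} Near a smooth point, embed
$M$ in $\C^n\times\C^{m-n}$ so that $|X|$ becomes $A\times\{0\}$, with $A$ a ball.
Suppose that $A\times\{0\}$ contains a non empty open set of good points. Let
$b\in A$ and let $p$ be transversal at $(b,0)$, extended to a germ on $\C^m$. The
translate $p_a(w):=p(w+(b-a,0))$ is transversal at $(a,0)$ for every $a\in A$. By
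Lemma \ref{identity} all the pairs $((a,0),p_a)$ are good, so $(b,0)$ is good.

The interior of the set of good points is therefore closed in the smooth part of
$|X|$. By the first step it meets every connected component of this smooth part.

\medskip
{\sc Third step: every cut $(D,p)$ adapted to $X$ is good.} Over a small polydisc
around $0$, the map $p$ makes $|X|\cap D$ a branched covering, and the cuts
$(D,p-t)$ are adapted to $X$. For $t$ outside the branch locus, $p-t$ is
transversal at each of its zeros on $|X|\cap D$. So $(D,p-t)$ is good, by the
second step and \eqref{local}. Lemma \ref{identity} gives the result for $t=0$.
\fin

\section{Proof of the main theorem}\label{s4}

\begin{thm}\label{graph}
If $\pi$ is strongly quasi-proper, $\Gamma$ has a structure of complex space with
the following properties.
\begin{enumerate}[(a)]
\item The map $\tau$ is holomorphic and the family $(X_\gamma)_{\gamma\in\Gamma}$
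is $f$-analytic.
\item A map from a complex space to $\Gamma$ is holomorphic as soon as its two
components, with values in $N$ and in $\Cf(M)$, are holomorphic.
\end{enumerate}
\end{thm}

\parag{Proof} Each chart $W$ of Proposition \ref{chart} satisfies (a), by
Proposition \ref{ext}. It satisfies (b) by Lemma \ref{slice}, since its
coordinates are $\tau$ and slices. On the intersection of two charts, (a) for one
and (b) for the other show that the identity is holomorphic. So the charts are
compatible. Finally $\Gamma$ is Hausdorff, and it is countable at infinity because
$\tau$ is proper. \fin

It remains to compare cycles in $M$ with cycles in a strict transform. The next
lemma is a simple case of Barlet's product and direct image theorems \cite{B75};
slices give a direct proof.

\begin{lemma}\label{lift}
Let $S$ be a complex space, $G\subset S\times M$ an analytic subset, and $(X_s)$ a
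family of finite type cycles in $M$ such that each $Y_s:=\{s\}\times X_s$ lies in
$G$. Then $(X_s)$ is $f$-analytic in $M$ if and only if $(Y_s)$ is $f$-analytic in
$G$.
\end{lemma}

\parag{Proof} If one family has a closed graph, so does the other. Under either
hypothesis, then, a slice near $s_0$ splits as in \eqref{sum}, and Lemma
\ref{crit} can be checked on small cuts.

Embed a neighborhood of $s_0$ in an open set $A$ of a numerical space. A germ of a
map $G\to\C^n$ at $(s_0,x)$ can be written $(s,w)\mapsto p_s(w)$, with
$(p_a)_{a\in A}$ a holomorphic family. The corresponding slice of $Y_s$ is
$\{s\}\times\big(X_s\cdot(D,p_s)\big)$, for a small neighborhood $D$ of $x$. If
$(X_s)$ is analytic, this is holomorphic in $s$ by Lemma \ref{slice}. Conversely,
taking $p$ independent of $s$ and projecting to $M$ gives the slices of $X_s$. So
the two families are analytic together.

An open set of $G$ meeting every component of $Y_{s_0}$ contains a set
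$G\cap(S_0\times O)$, where $S_0\Subset S$ is an open neighborhood of $s_0$ and
$O\Subset M$ is open with $X_{s_0}\in\Omega(O)$. For $s\in S_0$, the conditions
$X_s\in\Omega(O)$ and $Y_s\in\Omega(G\cap(S_0\times O))$ are the same. So the two
continuity conditions are equivalent as well. \fin

\parag{Proof of Theorem \ref{main}} Let $\sigma\colon S\to N$ be a modification
which is an isomorphism above a dense Zariski open set $N''$. As every component
of $M$ dominates $N$, the strict transform is
\begin{equation}\label{strict}
\tilde M=\overline{\{(s,x)\in S\times M\ /\ \sigma(s)=\pi(x)\in N''\}}.
\end{equation}

\medskip
(i)$\Rightarrow$(ii). Give $\Gamma$ the structure of Theorem \ref{graph}. By (b),
the inverse $y\mapsto(y,\varphi(y))$ of $\tau$ above $N\setminus\Sigma$ is
holomorphic. So the proper map $\tau$ is a modification with center in $\Sigma$.
By (a), $\gamma\mapsto X_\gamma$ is a holomorphic extension of $\varphi$.

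\medskip
(ii)$\Rightarrow$(iii). Let $\sigma\colon S\to N$ be a modification with center in
$\Sigma$, and $(X_s)$ an $f$-analytic family extending $\varphi$. By (B) its graph
is closed in $S\times M$, and is the closure of its part above
$N\setminus\Sigma$. By \eqref{strict} this graph is $\tilde M$. So Lemma
\ref{lift} shows that $s\mapsto\{s\}\times X_s$ is a reduced $f$-fiber map for
$\tilde M\to S$. Its continuity in $\Cf(\tilde M)$ implies quasi-properness. No
fiber is empty, because $S$ is connected, $\tilde M\ne\emptyset$, and the empty
cycle is open and closed in $\Cf(M)$. Thus $\sigma$ is an $f$-flattening. In
particular $\tau$ is one when (i) holds.

\medskip
(iii)$\Rightarrow$(i). Let $\sigma\colon S\to N$ be an $f$-flattening, with fiber
map $s\mapsto\{s\}\times X_s$. By Lemma \ref{lift}, $(X_s)$ is $f$-analytic in
$M$. By \eqref{strict}, it induces a reduced $f$-fiber map for $\pi$ on $N''$. So
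$\Gamma$ is defined, and by density the continuous map $g(s):=(\sigma(s),X_s)$
takes its values in $\Gamma$.

If $K\subset N$ is compact, $g(\sigma^{-1}(K))$ is compact, hence closed, and it
contains the graph of the fiber map above $K\cap N''$. Taking for $K$ a
neighborhood of $\tau(\gamma)$, we see that each $\gamma\in\Gamma$ is in the image
of $g$. Hence $\tau^{-1}(K)=g(\sigma^{-1}(K))$ is compact for every compact $K$,
and $\tau$ is proper.

\medskip
Finally, this map $g$ is holomorphic by Theorem \ref{graph}\,(b), and
$\tau\circ g=\sigma$. It is the only such map, since this equation determines it
on a dense open set. \fin

\parag{Remark} In \cite{BM23}, $\Gamma$ carries the restrictions of the functions
which are holomorphic on open sets of $N\times\Cf(M)$. Here holomorphic means
continuous, with holomorphic pull-back by every holomorphic map from a complex
space. This is the structure of Theorem \ref{graph}: such restrictions are
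holomorphic by (a), and our coordinates are such restrictions by Lemma
\ref{slice}.

\begin{thebibliography}{BM23}

\bibitem[B75]{B75} D. Barlet, \emph{Espace analytique r\'eduit des cycles
analytiques complexes compacts d'un espace analytique complexe de dimension
finie}, Lecture Notes in Math. 482, Springer (1975), 1--158.

\bibitem[B78]{B78} D. Barlet, \emph{Majoration du volume des fibres
g\'en\'eriques et forme g\'eom\'etrique du th\'eor\`eme d'aplatissement},
S\'eminaire Lelong--Skoda 1978/79, Lecture Notes in Math. 822, Springer (1980),
1--17.

\bibitem[B08]{B08} D. Barlet, \emph{Reparam\'etrisation universelle de familles
$f$-analytiques de cycles et th\'eor\`eme de $f$-aplatissement g\'eom\'etrique},
Comment. Math. Helv. 83 (2008), 869--888.

\bibitem[B13]{B13} D. Barlet, \emph{Quasi-proper meromorphic equivalence
relations}, Math. Z. 273 (2013), 461--484.

\bibitem[B15]{B15} D. Barlet, \emph{Strongly quasi-proper maps and the
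$f$-flattening theorem}, arXiv:1504.01579.

\bibitem[BM19]{BM19} D. Barlet and J. Magn\'usson, \emph{Complex Analytic
Cycles I}, Grundlehren Math. Wiss. 356, Springer (2019).

\bibitem[BM23]{BM23} D. Barlet and J. Magn\'usson, \emph{Cycles of finite type},
arXiv:2305.13005.

\bibitem[C60]{C60} H. Cartan, \emph{Quotients of complex analytic spaces},
Contributions to Function Theory, Tata Institute (1960), 1--15.

\bibitem[G86]{G86} H. Grauert, \emph{On meromorphic equivalence relations},
Aspects of Math. E9, Vieweg (1986), 115--147.

\bibitem[GR]{GR} H. Grauert and R. Remmert, \emph{Coherent Analytic Sheaves},
Grundlehren Math. Wiss. 265, Springer (1984).

\bibitem[GuR]{GuR} R. Gunning and H. Rossi, \emph{Analytic Functions of Several
Complex Variables}, Prentice-Hall (1965).

\bibitem[H75]{H75} H. Hironaka, \emph{Flattening theorem in complex-analytic
geometry}, Amer. J. Math. 97 (1975), 503--547.

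\bibitem[KT]{KT} M. Kwieci\'nski and P. Tworzewski, \emph{Finite sets in fibres
of holomorphic maps}, arXiv:alg-geom/9606008.

\bibitem[M00]{M00} D. Mathieu, \emph{Universal reparametrization of a family of
cycles: a new approach to meromorphic equivalence relations}, Ann. Inst. Fourier
50 (2000), 1155--1189.

\bibitem[S93]{S93} B. Siebert, \emph{Fibre cycles of holomorphic maps I. Local
flattening}, Math. Ann. 296 (1993), 269--283.

\bibitem[S94]{S94} B. Siebert, \emph{Fibre cycles of holomorphic maps II. Fibre
cycle space and canonical flattening}, Math. Ann. 300 (1994), 243--271.

\end{thebibliography}

\end{document}
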